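\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{question}{Question}[section]
\numberwithin{equation}{section}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\RP{\mathbb{RP}}
\def\d{\partial}
\def\s{\sigma}
\def\Si{\Sigma}

\title{Cloaking and Holography of Topology in Geodesic Scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how much of the topology of a compact Riemannian manifold is recorded by its {\sf lens data}: the exit points, exit directions, and travel times of the geodesics issued from its boundary.

Our main result says that every closed connected manifold $P$ of dimension $n\geq 2$ can be hidden from these data. There is a compact manifold $M$, bounded by a sphere, such that $M$ and $M\#P$ carry smooth metrics with strictly convex boundary and identical lens data. If $P$ is a mod $2$ homology $3$-sphere or an exotic $7$-sphere, then $M$ may be taken to be a ball. There are also homeomorphic, non-diffeomorphic $4$-manifolds with identical lens data.

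All these metrics trap some geodesics. For {\sf non-trapping} metrics on orientable manifolds, we prove that the scattering data, even without the travel times, determine the homotopy type relative to the boundary. In dimension three, they determine the manifold up to a diffeomorphism. No convexity or genericity is assumed, and conjugate points are allowed.
\end{abstract}

\maketitle

\section{Introduction}

This paper grows out of the work of Katz \cite{K1}, \cite{K2} on the holography of traversing flows. Its subject is the topology of a Riemannian manifold, as it appears to an observer who sends geodesics into it. \smallskip

Let $(M,g)$ be a compact connected Riemannian $n$-manifold with boundary. Its {\sf scattering data} tell where, and in which direction, each geodesic issued from $\d M$ returns to $\d M$. The {\sf lens data} include, in addition, the travel times. The metric is {\sf non-trapping} if all its geodesics have finite length.

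For a non-trapping and boundary generic metric, Katz's Holography Theorem recovers from the scattering data the unit tangent bundle $SM$ as a topological space. This yields the homology of $M$, its lower homotopy groups, and its simplicial volume, but stops short of $M$ itself. The manifold is known to be determined, together with its metric, under hypotheses of convexity or analyticity: see \cite{SUV}, \cite{Va}, \cite{GGJ}, and, for surfaces, the recent preprint \cite{LG}. The general question is raised by Stefanov and Uhlmann in \cite{SU}. We phrase it as follows:

\smallskip
\emph{``If two Riemannian manifolds have the same lens data, must they be the same manifold?"}
\smallskip

Croke and Kleiner \cite{CK} found non-isometric metrics with the same lens data on one and the same manifold. In the example discussed by Croke and Wen \cite{CW}, replacing a round hemisphere by a cross-cap changes the topology and preserves the scattering data, but the travel times reveal the change. We know of no earlier pair of non-homeomorphic connected manifolds with the same lens data.

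We show that the answer is negative in every dimension $n \geq 2$, and that it is positive for orientable non-trapping $3$-manifolds. Four sections follow the Introduction. \smallskip

{\sf In Section 2}, we fix the terminology and collect a few facts about sphere bundles. \smallskip

{\sf In Section 3}, we construct metrics on a disk bundle and on its real blow-up which have exactly the same lens data (Theorem \ref{exchange}). The construction also applies to different disk bundles with a common boundary. \smallskip

{\sf In Section 4}, we prove our main result, the Cloaking Theorem \ref{cloak}: \emph{for every closed connected manifold $P$, there is a manifold $M$ with spherical boundary such that $M$ and $M\#P$ admit metrics with strictly convex boundary and the same lens data.} In Theorem \ref{ball}, we hide every mod $2$ homology $3$-sphere and every exotic $7$-sphere in a ball. In Theorem \ref{four}, we hide a change of smooth structure in dimension four. \smallskip

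{\sf In Section 5}, we turn to non-trapping metrics on orientable manifolds. By Theorem \ref{holo}, \emph{their scattering data determine the homotopy type relative to the boundary and, for $n\leq 3$, the diffeomorphism type.} By Theorem \ref{simple}, the lens data and the metric near the boundary determine the simple homotopy type in all dimensions. \smallskip

Let us point out the limits of these results. For a general $P$, our background $M$ depends on $P$ and is non-orientable; we do not know whether a ball would do. In the non-trapping case, we do not settle the homeomorphism problem for $n\geq 4$. In dimension three, however, the two halves of the paper meet. For suitable metrics, a punctured hyperbolic homology sphere has the lens data of a ball, and for non-trapping metrics this cannot happen.

\section{Trivia: lens data, fillings, and blow-ups}

All manifolds and metrics are smooth, and $n\geq 2$. Let $M$ be a compact Riemannian $n$-manifold with boundary $Y\neq\emptyset$. Put $X=SM$, so that $\d X=SM|_Y$. We extend the metric slightly beyond $Y$. A {\sf trajectory} is a maximal connected piece of an orbit of the geodesic flow that lies in $X$. It may touch $\d X$ many times. The metric is {\sf non-trapping} if every trajectory is a closed interval or a singleton.

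\begin{definition}
The {\sf lens relation} $\mathcal L(g)$ is the set of triples $(\xi,\eta,t)\in\d X\times\d X\times[0,\infty)$ such that the trajectory of $\xi$ arrives at $\eta$ at the time $t$. Its projection $\mathcal C(g)\subset \d X\times\d X$ is the {\sf causality relation}. \hfill $\diamondsuit$
\end{definition}

These are our formal versions of the lens and scattering data. For non-trapping boundary generic metrics, $\mathcal C(g)$ is equivalent to the causality map of \cite{K1}. When two manifolds have the same boundary $Y$ and induce the same metric on it, we identify their spaces $\d X$ by means of $TY$ and the inward unit normals.

\begin{definition}
Two compact manifolds with a common collar of their boundary $Y$ are {\sf lens twins} if every germ of a metric along $Y$ extends to both of them so that the two lens relations coincide.

Compact manifolds with a common boundary $\Si$ are {\sf interchangeable fillings} of $\Si$ if they carry metrics which are equal to one product metric $dr^2+g_\Si$ near $\Si$ and have the same lens relation. \hfill $\diamondsuit$
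\end{definition}

For lens twins, we may always choose the germ so that the boundary is strictly convex. We do not claim that either relation is transitive, since the metrics depend on the pair.

\begin{lemma}\label{glue}
Let $A$ be a compact manifold with $\d A=Y\sqcup\Si$, and let $C,C'$ be interchangeable fillings of $\Si$, not necessarily connected. Then $A\cup_\Si C$ and $A\cup_\Si C'$ are lens twins.
\end{lemma}

\begin{proof}
Extend the given germ to a metric on $A$ which equals $dr^2+g_\Si$ near $\Si$. Both unions acquire smooth metrics, in which $\Si$ is totally geodesic. So a geodesic issued from $Y$ meets $\Si$ only transversally, and finitely many times in any bounded time interval. After each entrance into the filling, it returns to $A$ at the same time and with the same velocity in both manifolds, or it returns in neither.
\end{proof}

We describe a metric by its {\sf cometric}, the dual quadratic function on the cotangent bundle. A vector field is viewed as a fiberwise linear function on that bundle. For a function $K$, we denote by $\phi^K_t$ the Hamiltonian flow of $K/2$. If $K$ is a cometric, this is its geodesic flow. \smallskip

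Let $\Si$ be a closed manifold with a free involution $\s$. We write $\s$ also for its lift to $T^\ast\Si$. Put
$$D_\s=\big(\Si\times[-1,1]\big)\big/\big\{(x,r)\sim(\s x,-r)\big\}.$$
A {\sf spherical structure} on $(\Si,\s)$ is an identification of $\Si$ with the unit sphere bundle of a Euclidean vector bundle $V\to Z$ of rank $k\geq2$, under which $\s=-1$. Both the disk bundle $D(V)$ and $D_\s$ are bounded by $\Si$. The replacement of $D(V)$ by $D_\s$ is the real {\sf blow-up} along $Z$.

Let $Q_V(\xi)$ be the squared norm of the restriction of $\xi\in T^\ast\Si$ to the fiber, a unit round sphere. A vector field on $\Si$ is {\sf $V$-linear} if its flow consists of orthogonal bundle automorphisms of $V$. These automorphisms may move the points of $Z$.

In an orthogonal trivialization over $U\subset Z$, we have $T^\ast\Si=T^\ast U\times T^\ast S^{k-1}$, and $Q_V$ is the round cometric of the second factor. Half a turn along a great circle is the antipodal map. Therefore
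\begin{equation}\label{half}
\phi^{Q_V}_{\pi/\sqrt q}=\s\quad\text{on the set }\{Q_V=q\},\quad q>0.
\end{equation}
Also, $Q_V$ and all $V$-linear fields are $\s$-invariant, and every $V$-linear field Poisson commutes with $Q_V$.

\begin{definition}\label{compatible}
Spherical structures $V_1,\dots,V_m$ on $(\Si,\s)$ are {\sf compatible} if:
\begin{itemize}
\item the functions $Q_{V_i}$ Poisson commute with each other,
\item there is a cometric $H$ on $\Si$ which, for each $i$, is a finite sum of squares of $V_i$-linear vector fields. \hfill $\diamondsuit$
\end{itemize}
\end{definition}

\begin{lemma}\label{actions}
{\bf (1)} A single spherical structure satisfies Definition \ref{compatible}.

{\bf (2)} Let $G_1,\dots,G_m$ be copies of $S^1$ or $S^3$. Assume that each acts freely on $\Si$, that the actions commute, and that each element $-1\in G_i$ acts as $\s$. Then the complex or quaternionic line bundles $V_i$, associated with $\Si\to\Si/G_i$, are compatible.
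\end{lemma}

\begin{proof}
(1) The sections of $\mathfrak{so}(V)$ give $V$-linear fields, and so do the horizontal lifts of vector fields on $Z$ for an orthogonal connection. Finitely many of them span $T\Si$. Let $H$ be the sum of their squares.

(2) The function $Q_{V_i}$ is a sum of squares of generators of the $G_i$-action, so these functions commute. Let $H$ be any cometric invariant under $\prod G_i$. It defines a Euclidean structure on the bundle $T\Si/G_i\to\Si/G_i$. Local orthonormal frames and a partition of unity $\sum\rho_a^2=1$ express $H$ as a sum of squares of $G_i$-invariant fields. Such fields are $V_i$-linear.
\end{proof}

\section{On the geodesics in disk bundles and in their blow-ups}

A hemisphere returns a geodesic exactly as a cross-cap does, but with a delay (see \cite{CW}). We will reproduce this delay by a layer that all incoming geodesics cross. Rearrangements of such layers are familiar from the travel time problem with waveguides \cite{GM} and from \cite{CK}. Adding a multiple of $Q_V$ to a cometric is the device behind the Cheeger deformations \cite{Che}. \smallskip

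Fix a smooth function $w:(0,\infty)\to\R$ such that:
\begin{itemize}
\item $w(r)=\sin^{-2}r-2$ on $(0,2]$,
\item $w=-2$ on $[3,4]$, and $w=0$ on $[5,\infty)$,
\item $-2\leq w\leq 0$ on $[\pi/2,\infty)$.
\end{itemize}

\begin{lemma}\label{layer}
There is a smooth function $\bar w:\R\to[-2,0]$, supported in $(0,6)$, such that, for every continuous function $F$ on $[-2,0]$,
\begin{equation}\label{measure}
\int_0^6F(\bar w)\,dr=\int_{\pi/2}^6F(w)\,dr+\frac\pi2\,F(-2).
\end{equation}
\end{lemma}

\begin{proof}
Let $u(s)$ be the even function that equals $w(s+\pi/2)$ on $[0,3-\pi/2]$, equals $-2$ on $[3-\pi/2,3]$, and equals $w(s)$ on $[3,\infty)$. It is smooth, since $u=\cos^{-2}s-2$ near $0$ and $w+2$ is flat at $3$. The integral $\int_0^6F(u)\,ds$ is the right-hand side of (\ref{measure}). Put $\bar w(r)=u(2r-6)$.
\end{proof}

For $E>0$ and $q\geq0$, we introduce two continuous functions:
$$T(E,q)=\int_0^6\frac{dr}{\sqrt{E-q\bar w}},\qquad \Theta(E,q)=\int_0^6\frac{\bar w\,dr}{\sqrt{E-q\bar w}}.$$
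Since $\bar w\leq0$, a motion with $\dot r^2+q\bar w(r)=E$ crosses $[0,6]$ without stopping. The crossing takes the time $T$, and $\int\bar w\,dt=\Theta$ along it.

\begin{lemma}\label{radial}
Let $E,q>0$. The motion with the Hamiltonian $(p^2+qw(r))/2$, which starts at $r=6$ with $p=-\sqrt E$, returns to $r=6$ after the time $2T(E,q)$. Along it,
$$\int w\,dt=2\,\Theta(E,q)+\frac{\pi}{\sqrt q}.$$
\end{lemma}

\begin{proof}
The motion crosses $[\pi/2,6]$ without stopping, since $w\leq 0$ there. Put $s=\sqrt{E+2q}$. For $r\leq\pi/2$, the energy equation is $\dot r^2+q\sin^{-2}r=s^2$. Counting the time from the arrival at $\pi/2$, we get
$$\cos r=\kappa\sin(st),\qquad \kappa=\sqrt{1-q/s^2},\qquad 0\leq t\leq\pi/s.$$
So this part of the motion takes the time $\pi/s$, and contributes to $\int w\,dt$ the amount
$$\int_0^{\pi/s}\frac{dt}{1-\kappa^2\sin^2(st)}-\frac{2\pi}{s}=\frac{\pi}{\sqrt q}-\frac{2\pi}{s}.$$
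Now add the two crossings of $[\pi/2,6]$, and apply (\ref{measure}) to $F(x)=(E-qx)^{-1/2}$ and to $F(x)=x(E-qx)^{-1/2}$. Their values at $-2$ are $1/s$ and $-2/s$.
\end{proof}

\begin{theorem}\label{exchange}
If $V_1,\dots,V_m$ are compatible spherical structures on $(\Si,\s)$, then $D_\s, D(V_1),\dots,D(V_m)$ are interchangeable fillings of $\Si$.
\end{theorem}

\begin{proof}
{\bf (1)} \emph{The metrics.} Put $Q_j=Q_{V_j}$. Multiplying $H$ by a constant, we arrange that every $H-2Q_j$ is positive definite. Let $p$ be the momentum dual to $r$. On $\Si\times(0,6m]$, consider the function
\begin{equation}\label{G}
G=p^2+H+\sum_{j=1}^mW_j(r)\,Q_j,
\end{equation}
with the following profiles:
\begin{itemize}
\item for $D_\s$, we take $W_j(r)=\bar w(r-6(j-1))$;
\item for $D(V_i)$, we take $W_i=w$, and let the other $W_j$ be the functions $\bar w(r-6l)$, $1\leq l\leq m-1$, in any order.
\end{itemize}
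For each $r$, at most one $W_j(r)$ is nonzero, and $W_j\geq-2$. So $G$ is a cometric. Near the boundary $\{r=6m\}$, it equals $p^2+H$.

In the first case, $G=p^2+H$ near $r=0$ as well. This expression is invariant under $(x,r)\mapsto(\s x,-r)$, so the identification $(x,0)\sim(\s x,0)$ produces a smooth metric on $D_\s$.

In the second case, we identify $(x,r)$ with $rx\in V_i$. Let $z_a$ be orthonormal fiber coordinates and $\zeta_a$ the dual momenta. Then $p^2+r^{-2}Q_i=|\zeta|^2$ and $Q_i=\sum_{a<b}(z_a\zeta_b-z_b\zeta_a)^2$. Thus, near the zero section,
$$G=|\zeta|^2+H+\big(\sin^{-2}r-r^{-2}-2\big)\,Q_i.$$
The coefficient in parentheses is a smooth function of $r^2$. The function $H$ is a sum of squares of $V_i$-linear fields, which extend smoothly over $V_i$. These fields span $T\Si$, so along the zero section they span its tangent bundle. There $Q_i=0$. Hence $G$ is smooth and positive definite on $D(V_i)$. \smallskip

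{\bf (2)} \emph{The geodesics.} The functions $H,Q_1,\dots,Q_m$ commute. Their flows preserve the compact levels of $H$, so they are complete. They also commute with $\s$. Along a geodesic of (\ref{G}), the quantities $q_j=Q_j$ and $E=p^2+\sum q_jW_j(r)$ are constant. The pair $(r,p)$ moves with the Hamiltonian $(p^2+\sum q_jW_j(r))/2$, and the component $\xi\in T^\ast\Si$ moves by the formula
$$\xi(t)=\phi^H_t\circ\phi^{Q_1}_{\theta_1}\circ\dots\circ\phi^{Q_m}_{\theta_m}\,(\xi(0)),\qquad\theta_j=\int_0^tW_j(r(t'))\,dt'.$$

A geodesic tangent to the boundary stays in the boundary, and is the same for all the fillings. So consider a geodesic that enters transversally, with the tangential component $\xi$. For it, $E>0$.

In $D_\s$, it crosses all $m$ layers, undergoes $(\xi,p)\mapsto(\s\xi,-p)$ at $r=0$, and crosses the layers again. It exits with $p=\sqrt E$, at the time $t_\star$ and with the tangential component $\xi_\star$, where
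\begin{equation}\label{exit}
t_\star=2\sum_jT(E,q_j),\qquad \xi_\star=\s\circ\phi^H_{t_\star}\circ\phi^{Q_1}_{2\Theta(E,q_1)}\circ\dots\circ\phi^{Q_m}_{2\Theta(E,q_m)}\,(\xi).
\end{equation}

In $D(V_i)$, assume first that $q_i>0$. The geodesic crosses twice each layer with $j\neq i$, and its motion in $\{r\leq6\}$ is described by Lemma \ref{radial}. So the travel time is again $t_\star$. The exit covector is given by (\ref{exit}), with $\s$ replaced by $\phi^{Q_i}_{\pi/\sqrt{q_i}}$. By (\ref{half}), it is again $\xi_\star$.

Finally, the covectors with $q_i>0$ are dense, and the expressions (\ref{exit}) are continuous for $E>0$. Hence a geodesic with $q_i=0$ also stays in $D(V_i)$ up to the time $t_\star$ and arrives at $\xi_\star$. It cannot meet the boundary in between, since every such meeting is transversal. Thus all the lens relations coincide.
\end{proof}

\noindent{\bf Remark 3.1.} The geodesics with $E<0$ cannot reach the region where all $W_j$ vanish. So each of these metrics traps an open set of geodesics. \hfill $\diamondsuit$

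\section{The Cloaking Theorems}

By Theorem \ref{exchange} and Lemmas \ref{glue} and \ref{actions}, any blow-up along a closed submanifold of the interior can be hidden from the lens data. For example, a disk and a M\"obius band are lens twins.

We now use Mikhalkin's solution of the topological Nash conjecture \cite{Mik} (see \cite{BM} for dimension three): \emph{any two closed connected smooth manifolds of the same dimension are related by a finite sequence of blow-ups and blow-downs along closed smooth submanifolds.} Consecutive steps of this sequence ask for different metrics on the same manifold. So we perform all the steps at once, in different connected summands.

\begin{theorem}\label{cloak}{\bf (The Cloaking Theorem)}\hfill\break
For every closed connected $n$-manifold $P$, $n\geq2$, there is a closed connected $n$-manifold $N$ with the following property: for every compact connected $n$-manifold $M_0$ with boundary, $M=M_0\#N$ and $M\#P$ are lens twins.

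In particular, for $M_0=D^n$, we get metrics on $M$ and on $M\#P$ which agree near their strictly convex spherical boundary and have the same lens relation.
\end{theorem}

\begin{proof}
Choose a sequence $S^n=P_0,P_1,\dots,P_l=P$ of blow-ups and blow-downs. A blow-up along a hypersurface changes nothing, so we may assume that all the centers have codimension at least $2$. Then
$$P_{j-1}=A_j\cup C_j,\qquad P_j=A_j\cup C_j',$$
where $A_j$ is connected, one of $C_j,C'_j$ is a tubular neighborhood of the center, and the other is its blow-up. By Theorem \ref{exchange}, applied to each component, $C_j$ and $C'_j$ are interchangeable.

Let $K$ be the non-orientable $S^{n-1}$-bundle over the circle. In the presence of the summand $K$, connected sums do not depend on choices of local orientations. Using interior balls, form $A=M_0\#K\#A_1\#\cdots\#A_l$. Filling $A$ by all the $C_j$, or by all the $C_j'$, we obtain
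$$M_0\#K\#P_0\#P_1\#\cdots\#P_{l-1}\quad\text{and}\quad M_0\#K\#P_1\#\cdots\#P_{l-1}\#P_l,$$
respectively. By Lemma \ref{glue}, they are lens twins. Put $N=K\#P_1\#\cdots\#P_{l-1}$.
\end{proof}

The manifold $M\#P$ is homotopy equivalent to the wedge of $M$ and the punctured $P$. By Grushko's theorem and a count of Betti numbers over all fields, it is not homotopy equivalent to $M$, unless $P$ is a homotopy sphere.

\begin{corollary}
Let $I$ be a diffeomorphism invariant of closed connected $n$-manifolds, with values in an abelian group and additive under connected sums. If $I(P)$ is determined by the lens data of an arbitrary metric with strictly convex boundary on $P\setminus\mathrm{int}(D^n)$, then $I=0$.
\end{corollary}

\begin{proof} By Theorem \ref{cloak}, $I(N)=I(N)+I(P)$. \end{proof}

For many $P$, the summand $N$ is not needed. Here we exchange one disk bundle directly for another.

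\begin{theorem}\label{ball}
Let $P$ be either a closed $3$-manifold with the mod $2$ homology of $S^3$, or a homotopy $7$-sphere. Then, for every compact connected manifold $M$ with boundary, of the same dimension as $P$, the manifolds $M$ and $M\#P$ are lens twins. In particular, $M$ may be a ball.
\end{theorem}

\begin{proof}
By Lemma \ref{glue}, it suffices to obtain $P$ from the sphere by exchanging finitely many disjoint interchangeable fillings. The connected sum with $M$ is then taken away from them. \smallskip

{\bf (1)} A primitive vector $\mu\in\Z^2$ defines a free circle action on $\R^2/\Z^2$, in which $-1$ is the translation by $\mu/2$. The associated disk bundle is the solid torus with the meridian $\mu$. By Lemma \ref{actions} and Theorem \ref{exchange}, two solid tori are interchangeable whenever their meridians are congruent mod $2$. These Dehn surgeries were studied by Benedetti and Marin \cite{BM}. We include a short argument that they produce $P$ from $S^3$.

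Let $S^3=\mathcal H\cup\mathcal H'$ be the standard Heegaard splitting along a surface $F$ of a large genus $\geq3$. Write $P=\mathcal H\cup_f\mathcal H'$, where $f$ is an orientation-preserving diffeomorphism of $F$. The meridians of the two handlebodies span complementary Lagrangian subspaces $L,L'\subset H_1(F;\Z_2)$.

Since $H_1(P;\Z_2)=0$, the Lagrangian $f_\ast L$ is complementary to $L'$. So it is the graph of a symmetric matrix. The Dehn twists along the meridians of $\mathcal H'$ and along their pairwise band sums add to this matrix any prescribed symmetric matrix. Thus, without changing $P$, we may assume that $f_\ast L=L$. Every symplectic automorphism that preserves $L$ is induced by a diffeomorphism of $\mathcal H$: handle slides realize $GL(L)$, and twists along meridians realize the automorphisms that are the identity on $L$. So we may assume that $f_\ast=id$ on $H_1(F;\Z_2)$.

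By a theorem of Humphries \cite{Hu}, such an $f$ is isotopic to a product of squares of Dehn twists and their inverses. Place the twisting curves on disjoint parallel copies of $F$. Then $P$ results from a surgery on the link so obtained, in which each meridian $\mu$ is replaced by $\mu\pm2\lambda$. Here $\lambda$ is the longitude cut out by the surface. These meridians are congruent mod $2$. \smallskip

{\bf (2)} Let $A=D^4\times S^3$, and let $(u,v)$ be the unit quaternion coordinates on $\Si=\d A$. Milnor's manifold $M_{h,j}$ is obtained by attaching a second copy of $D^4\times S^3$ via $(u,v)\mapsto(u,u^hvu^j)$ \cite{M1}. We have $M_{1,0}=S^7$, while $M_{2,-1}$ generates the group $\Z_{28}$ of homotopy $7$-spheres \cite{EK}.

Put $y=uv$, and consider two actions of $a\in S^3$ on $\Si$:
$$(u,y)\mapsto(au,\,y)\qquad\text{and}\qquad(u,y)\mapsto(ua^{-1},\,aya^{-1}).$$
They are free, they commute, and $-1$ acts as $(u,y)\mapsto(-u,y)$ in both. The first preserves $uv$, the second preserves $uyu^{-1}=u^2vu^{-1}$, and both act linearly on $u$. So their disk bundles are the fillings of $A$ that produce $M_{1,0}$ and $M_{2,-1}$. These fillings are interchangeable. Connected sums of copies of $A$ now give every homotopy $7$-sphere.
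\end{proof}

\noindent{\bf Example 4.1.} Let $P$ be a connected sum of hyperbolic homology $3$-spheres. We get a manifold with an infinite fundamental group and an arbitrarily large simplicial volume, which has the lens data of some metric on $D^3$. So the reconstruction of these invariants in \cite{K1}, \cite{K2} fails without the non-trapping hypothesis, even when the travel times are known. \hfill $\diamondsuit$

\begin{theorem}\label{four}
There are simply connected $4$-manifolds, bounded by $S^3$, which are lens twins and are homeomorphic, but not diffeomorphic.
\end{theorem}

\begin{proof}
Let $T^2\times D^2$ be a neighborhood of a regular fiber in an elliptic $K3$ surface with a cusp fiber. Let $\mu\in H_1(T^3;\Z)$ be its meridian, and $\lambda$ a primitive class of the fiber. Refilling $T^3$ with the meridian $3\mu+2\lambda$ is a logarithmic transformation of multiplicity $3$. Its result $E(2)_3$ is homeomorphic, but not diffeomorphic, to $K3$ (\cite{GS}, Sections 3.3 and 8.3).

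The two meridians are congruent mod $2$. So Lemma \ref{actions} applies to the corresponding circle actions on $T^3$, and the two fillings are interchangeable. Remove a ball from the common part and apply Lemma \ref{glue}. The punctured manifolds are homeomorphic. They are not diffeomorphic, since, by Cerf's theorem, every diffeomorphism of $S^3$ extends over $D^4$.
\end{proof}

\begin{question}
Are any two compact connected manifolds with the same nonempty boundary lens twins? For instance, can $T^3$ be hidden in a ball? \hfill $\diamondsuit$
\end{question}

\section{On the holography of non-trapping metrics}

In this section, $(M_1,g_1)$ and $(M_2,g_2)$ are compact connected orientable non-trapping $n$-manifolds, which have the same boundary $Y$ and induce the same metric on it. Put $X_i=SM_i$, and let $\iota(\xi)=-\xi$.

The next lemma is a variant of the topological part of Katz's Holography Theorem. It uses his idea of matching Lyapunov functions. We need only continuous functions, which allows us to drop the genericity hypothesis.

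\begin{lemma}\label{Phi}
If $\mathcal C(g_1)=\mathcal C(g_2)$, then there is a homeomorphism $\Phi:X_1\to X_2$ which is the identity on the boundary and commutes with $\iota$.
\end{lemma}

\begin{proof}
Write $x\preceq y$ if $y$ is reached from $x$ along a trajectory in a nonnegative time. By compactness, the lengths of the trajectories are bounded. So $\preceq$ is a closed partial order on $X_i$. By Nachbin's theorem (\cite{Na}, Chapter I), in a compact Hausdorff space with a closed partial order, a continuous non-decreasing function on a closed subset extends to such a function on the whole space.

We claim that a continuous \emph{strictly} increasing function $f$ on a closed set $B\subset X_i$ has a continuous strictly increasing extension. Let $\mathcal E$ be the set of its continuous non-decreasing extensions with values in a fixed compact interval, whose interior contains $f(B)$. Let $x\prec y$. If the arc $[x,y]$ lies in $B$, then every member of $\mathcal E$ separates $x$ and $y$. Otherwise, take a subarc $[x',y']$ that misses $B$. Assign values $f(x')<f(y')$ strictly between the values at the adjacent points of $B$ on this trajectory, if there are any. Nachbin's theorem, applied to $B\cup\{x',y'\}$, again gives a member of $\mathcal E$ that separates $x$ and $y$. So, for a sequence $\{F_k\}_{k\geq1}$ dense in $\mathcal E$, the sum $\sum2^{-k}F_k$ is the desired extension.

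Taking $B=\emptyset$, we get a strictly increasing $f_2$ on $X_2$. We make it odd by passing to $(f_2-f_2\circ\iota)/2$. Next, we extend $f_2|_{\d X}$ to a strictly increasing $f_1$ on $X_1$, and make it odd in the same way. This does not change its boundary values.

The causality relation matches the trajectories of $X_1$ and $X_2$, together with their ends. The functions $f_1$ and $f_2$ map matching trajectories homeomorphically onto the same interval. Therefore the compact set
$$\big\{(x,y)\in X_1\times X_2\;\big|\;f_1(x)=f_2(y),\ \text{and } b\preceq x,\ b\preceq y\text{ for some }b\in\d X\big\}$$
is the graph of a bijection $\Phi$. It has all the required properties.
\end{proof}

\begin{theorem}\label{holo}{\bf (The holography of the base manifold)}\hfill\break
Assume that $\mathcal C(g_1)=\mathcal C(g_2)$.
\begin{itemize}
\item The identity of $Y$ extends to a homotopy equivalence $M_1\to M_2$.
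\item If $n\leq3$, then it extends to a diffeomorphism.
\end{itemize}
\end{theorem}

\begin{proof} The argument has four steps. \smallskip

{\bf (1)} \emph{The homotopy type.} Since $Y\neq\emptyset$, the bundle $X_1\to M_1$ has a section $s$. Let $h:M_1\to M_2$ be the composition of $\Phi\circ s$ with the projection. It is the identity on $Y$, so its degree is $\pm1$. We choose the orientations so that the degree is $1$.

For $n=2$, there are such maps in both directions. So the surfaces have the same genus and the same oriented boundary, and both claims follow.

Let $n\geq3$. The projections $X_i\to M_i$ induce isomorphisms of the fundamental groups, and of the homology groups of the universal covers in the degrees $\leq n-2$. Hence so does $h$. Let $\pi$ denote the common fundamental group. The groups $H^0$ and $H^1$ of a connected space with local coefficients depend only on its fundamental group. By the five lemma, $h$ induces isomorphisms of the groups $H^j(M_i,Y;\Z\pi)$ for $j\leq1$. By Poincar\'e duality, it induces isomorphisms of $H_{n-j}(M_i;\Z\pi)$. By Whitehead's theorem, $h$ is a homotopy equivalence. \smallskip

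{\bf (2)} \emph{The summands with boundary.} From now on, $n=3$. By the prime decomposition theorem, $M_i=M_i^\d\#M_i^c$, where $M_i^c$ is closed, and $M_i^\d$ is a sum of irreducible manifolds with nonempty boundary, balls included. These irreducible manifolds are aspherical.

Let $B_1,\dots,B_k$ be the summands of $M_2^\d$. Join each of them by an arc to one copy of $K(\pi_1M_2^c,1)$, and call the resulting aspherical space $\mathcal K$. Collapsing the necks to the arcs gives a map $M_2\to\mathcal K$, which is the identity on $Y$ and an isomorphism on $\pi_1$.

Let $A$ be a summand of $M_1^\d$. The composition of this map with $h$, restricted to the punctured $A$, extends to a $\pi_1$-injective map $f:A\to\mathcal K$. Generically, the preimage of the midpoints of the arcs is a closed two-sided surface. Since $A$ is irreducible and $\mathcal K$ is aspherical, a homotopy relative to $\d A$ makes this surface $\pi_1$-injective and free of spheres (\cite{He}, Lemma 6.5 and the proof of Theorem 7.1). But $f$ maps each of its components to a point. So the surface is empty, and we may assume that $f$ maps $A$ into some $B_j$.

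The map $f$ is the identity on $\d A$. Hence it has degree one, and $\d A=\d B_j$. A $\pi_1$-injective map of compact orientable irreducible $3$-manifolds, which is a homeomorphism of their nonempty boundaries, is homotopic relative to the boundary to a homeomorphism (Waldhausen's theorem, in the form of \cite{He}, Theorem 13.6). In dimension three, we may take it to be smooth. The summands are matched bijectively by their boundaries. Thus $M_1^\d\approx M_2^\d$, relative to $Y$. \smallskip

{\bf (3)} \emph{The torsion.} Form the closed oriented manifolds $N_i=M_i\cup_Y(-M_1)$, and let $p_i:E_i\to N_i$ be their bundles of tangent lines, with the fiber $\RP^2$. Since $\Phi$ commutes with $\iota$, it induces a homeomorphism $\bar\Phi:E_1\to E_2$, equal to the identity over $-M_1$. As $\chi(N_1)=0$, we may choose the vector field $s$ on the whole of $N_1$. Then
$$\hat h=p_2\circ\bar\Phi\circ s=h\cup id$$
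is a homotopy equivalence of degree one. Let $\tau(\hat h)$ be its Whitehead torsion. We claim that
\begin{equation}\label{torsion}
\big|\det\rho(\tau(\hat h))\big|=1\quad\text{for every representation }\rho:\pi_1N_2\to U(d).
\end{equation}

Recall that the cells of a finite complex define the Reidemeister norm on the determinant line of its homology with unitary coefficients. A homotopy equivalence multiplies this norm by $|\det\rho(\tau)|^{\pm1}$ (see \cite{M2}). A homeomorphism preserves it \cite{Cha}.

The kernel of $\pi_1E_1\to\pi_1N_1$ is carried by a fiber, and $\bar\Phi$ is the identity on some fibers. Therefore the local system $\bar\Phi^\ast p_2^\ast\rho$ is isomorphic to $p_1^\ast\hat h^\ast\rho$. Since $\RP^2$ has the complex homology of a point, each $p_i$ induces an isomorphism of the twisted homology, and $s_\ast=(p_{1\ast})^{-1}$.

Filter $E_i$ by the preimages of the skeleta of $N_i$. Over a $j$-simplex, $p_i$ is the projection of a product with $\RP^2$. It contributes to the change of the norm a factor $c^{(-1)^j}$, where $c$ depends only on $d$. By the multiplicativity of torsion, the total factor is $c^{\chi(N_i)}=1$. So $s_\ast$, $\bar\Phi_\ast$, and $p_{2\ast}$ all preserve the norms. This proves (\ref{torsion}). \smallskip

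{\bf (4)} \emph{The closed summands.} By the splitting theorem of Hendriks and Laudenbach \cite{HL} and the Poincar\'e conjecture, a homotopy equivalence of closed orientable $3$-manifolds is homotopic to a connected sum of homotopy equivalences of prime manifolds. Let $f:A\to A'$ be one such summand of $\hat h$. It has degree one. We show that $A\approx A'$ as oriented manifolds.

This is clear for $S^1\times S^2$. If $A$ is aspherical, then $f$ is homotopic to a diffeomorphism, as a consequence of geometrization (\cite{AFW}, Section 2.1). In the remaining case, again by geometrization, $A$ and $A'$ are the quotients of $S^3$ by two free orthogonal actions of a finite group $\Gamma$. Here we identify the two fundamental groups via $f$.

Extend a unitary representation $\rho$ of $\Gamma$ trivially to the other free factors. By (\ref{torsion}) and the sum formula for torsion, $|\det\rho(\tau(f))|=1$. Take for $\rho$ the representations induced from the characters of a cyclic subgroup $C\subset\Gamma$. We find that the two lens spaces $S^3/C$ have the same absolute values of the Reidemeister torsions, for all nontrivial characters of $C$. By the Franz--de Rham theorem (\cite{M2}, \S12), the two orthogonal representations of $C$ are then equivalent.

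As $C$ is arbitrary, the two representations of $\Gamma$ have equal characters. So there is an isometry $A\to A'$ that induces the same isomorphism of the fundamental groups as $f$. The fundamental classes generate $H_3(\Gamma)\approx\Z_{|\Gamma|}$, so the degree of this isometry is congruent to $1$ mod $|\Gamma|$. If $|\Gamma|>2$, it preserves the orientation. If $|\Gamma|\leq2$, then $A$ admits an orientation-reversing diffeomorphism.

Thus $N_1\approx N_2$ as oriented manifolds. By step (2),
$$N_i\approx\big(M_1^\d\cup_Y(-M_1)\big)\,\#\,M_i^c.$$
The uniqueness of the oriented prime decomposition gives $M_1^c\approx M_2^c$. Together with step (2), this yields a diffeomorphism $M_1\to M_2$ which is the identity on $Y$.
\end{proof}

For an even $n$, the fiber $\RP^{n-1}$ has zero Euler characteristic, and step (3) has no analogue. The travel times allow us to replace it by a symplectic argument.

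\begin{theorem}\label{simple}
Assume that $g_1$ and $g_2$ agree on a collar of $Y$, and that $\mathcal L(g_1)=\mathcal L(g_2)$. Then the identity of $Y$ extends to a simple homotopy equivalence $M_1\to M_2$.
\end{theorem}

\begin{proof}
By Theorem \ref{holo}, we may assume that $n\geq4$. Let $W$ be a copy of $M_2$, and put $N_i=M_i\cup_YW$. Extend the metrics smoothly to $N_i$, so that they agree on $W$. Then they agree on its $2\delta$-neighborhood, for some $\delta>0$. Let $\phi^i_t$ be the geodesic flows on the unit cotangent bundles.

Let $\xi$ lie over $W$. We claim that, for $t\geq0$, if one of $\phi^1_t\xi$, $\phi^2_t\xi$ lies over $W$, then they are equal. Indeed, suppose that they are equal and lie over $W$ at a time $t_0$. Then they agree up to the time $t_0+\delta$. If at that time they lie over the interior of $M_i$, then they have entered it through the same boundary vector. By the equality of the lens relations, they next meet $Y$ at the same time and with the same velocity. The claim follows by induction.

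By non-trapping, every orbit passes over the interior of $W$. So the formula $\Psi(\phi^1_t\xi)=\phi^2_t\xi$, for $\xi$ over $W$, defines a bijection of the unit cotangent bundles. Locally, $\Psi=\phi^2_t\circ\phi^1_{-t}$ with a constant $t$. Hence $\Psi$ is a diffeomorphism that preserves the Liouville form. Extend it homogeneously to all nonzero covectors, and by the identity to the zero covectors over the interior of $W$.

Choose a Morse function $F$ on $N_1$, all of whose critical points lie in the interior of $W$. Then $\Psi\circ dF$ embeds $N_1$ in $T^\ast N_2$ as a closed exact Lagrangian submanifold. By the theorem of Abouzaid and Kragh \cite{AK}, the projection of a closed connected exact Lagrangian to the closed base of a cotangent bundle is a simple homotopy equivalence.

In our case, this projection is $h\cup id_W$, where $h$ is built from $\Psi$ and $s=dF/|dF|$ as in step (1) above. By that step, $h$ is a homotopy equivalence. By the sum formula, $\tau(h)$ maps to zero in $Wh(\pi_1N_2)$. The double $N_2$ retracts onto $M_2$, so $\tau(h)=0$.
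\end{proof}

\begin{question}
Do the lens data of a non-trapping metric determine the smooth structure of a $4$-manifold? By Theorem \ref{four}, the non-trapping hypothesis could not be omitted. \hfill $\diamondsuit$
\end{question}

\end{document}
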